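\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{addendum}[thm]{Addendum}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{setup}[thm]{Set-up}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\sB}{{\mathcal B}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sW}{{\mathcal W}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\bs}{{\mathbf s}}
\newcommand{\rk}{{\rm rank}}
\newcommand{\Gl}{{\rm Gl}}
\newcommand{\ddb}{\partial\bar\partial}

\title[A gap in the Arakelov inequality]{An explicit gap in the Arakelov inequality for semi-stable families of manifolds of any dimension}
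\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For a semi-stable family $f:X\to Y$ of $n$-folds over a curve and a subsheaf of $f_*\omega_{X/Y}^\nu$ of rank $r\geq2$, we lower the coefficient $\frac{n\nu}{2}$ in the Arakelov inequality by an explicit amount. It depends only on $n$, on $\nu$, and on the ratio of $r-1$ to the second plurigenus of the fibres. For the Hodge bundle of a family of surfaces of general type with $p_g\geq2$ the gain is an absolute constant.
\end{abstract}
\maketitle

\section*{Introduction}
\renewcommand{\thethm}{\arabic{thm}}
\renewcommand{\theequation}{\arabic{equation}}

Throughout, $f:X\to Y$ is a semi-stable morphism from a complex projective manifold onto a smooth projective curve, with connected general fibre $F$ of dimension $n\geq1$. We fix a finite set $S\subset Y$ such that $f$ is smooth over $U=Y\setminus S$, and we write
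$$
d=\deg(\Omega^1_Y(\log S)),\qquad P=\max\{1,h^0(F,\omega_F^2)\},\qquad \varepsilon_n=10^{-6}\cdot n^{-3}.
$$
We assume that $d>0$. For a non-zero subsheaf $\sW$ of $f_*\omega^\nu_{X/Y}$ the Arakelov inequality reads
\begin{equation}\label{eqin.1}
\mu(\sW)=\frac{\deg(\sW)}{\rk(\sW)}\leq\frac{n\nu}{2}\cdot d
\end{equation}
(see \cite{VZ2}, \cite{MVZ} and \cite[Theorem 1.3]{LYZ}). Invertible subsheaves can reach this bound, for example over Teichm\"uller curves.

In higher rank they cannot. For the Hodge bundle of a family of curves this is due to Tan \cite{Tan} and Liu \cite{Liu}. Viehweg and Zuo \cite{VZ2} studied the decomposition $f_*\omega_{X/Y}=\sA\oplus\sB$ of \cite{Kol}, with $\sA$ ample and $\sB$ flat. They proved that (\ref{eqin.1}) is strict for $\sA$ if $\sA$ defines a birational map, or if $n=1$ and $\rk(\sA)\geq2$. The birational case was extended to all $\nu$ by Lu, Yang and Zuo \cite{LYZ}, and to higher dimensional bases by Pfammatter \cite{Pfa}. Recently Hu, L\"u and Zuo \cite[Theorem A]{HLZ} showed that (\ref{eqin.1}) is strict whenever $\rk(\sW)\geq2$.

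A strict inequality between half-integers improves the bound for $\deg(\sW)$ by $\frac12$, however large $d$ may be, and so it leaves the coefficient of $d$ unchanged. The purpose of this article is to lower that coefficient.

\begin{theorem}\label{in.1}
Assume that $r=\rk(\sA)\geq2$.
\begin{enumerate}
\item[a.] Without any further assumption one has
$$
\deg(\sA)=\deg(f_*\omega_{X/Y})\leq\Big(\frac n2-\varepsilon_n\cdot\min\Big\{1,\frac{r-1}{P}\Big\}^2\Big)\cdot r\cdot d.
$$
\item[b.] If $\sA$ maps $F$ birationally onto a variety of degree $D$ in $\BP^{r-1}$, then
$$
\deg(\sA)\leq\Big(\frac n2\cdot r-\frac{r-n-1}{16\cdot D}\Big)\cdot d.
$$
\end{enumerate}
\end{theorem}

Both parts come from bounds for the individual Harder--Narasimhan slopes $\mu_1(\sW)\geq\cdots\geq\mu_r(\sW)$, each repeated according to the rank of its graded piece. These bounds hold for all subsheaves, in particular for the $(n,0)$ part of a sub variation of Hodge structures.

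\begin{theorem}\label{in.2}
Let $\nu\geq1$ and let $\sW\subset f_*\omega_{X/Y}^\nu$ be a subsheaf of rank $r\geq 2$. Then for $1\leq i\leq r$
\begin{equation}\label{eqin.2}
\mu_i(\sW)\leq\Big(\frac{n\nu}2-\frac{3\varepsilon_n}{\nu}\cdot\min\Big\{1,\frac{i-1}{P}\Big\}^2\Big)\cdot d,
\end{equation}
and consequently
\begin{equation}\label{eqin.3}
\mu(\sW)\leq\Big(\frac{n\nu}2-\frac{\varepsilon_n}{\nu}\cdot\min\Big\{1,\frac{r-1}{P}\Big\}^2\Big)\cdot d.
\end{equation}
\end{theorem}

\begin{addendum}\label{in.3}
If $\sW$ maps $F$ birationally onto a variety of degree $D$ in $\BP^{r-1}$, then
$$
\mu_r(\sW)\leq\Big(\frac{n\nu}2-\frac{r-n-1}{16\cdot D}\Big)\cdot d.
$$
\end{addendum}

Theorem \ref{in.2} contains the strict inequality of \cite{HLZ}, which is not used in the proof. Whenever the rank is comparable with $P$, the gap no longer depends on the fibres.

\begin{corollary}\label{in.4}\
\begin{enumerate}
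\item[i.] If $F$ is a surface of general type with $p_g(F)\geq2$, then
$$
\deg(f_*\omega_{X/Y})\leq(1-10^{-10})\cdot p_g(F)\cdot d.
$$
\item[ii.] If $n$ is arbitrary, $\nu$ is even and $h^0(F,\omega_F^\nu)\geq2$, then
$$
\mu(f_*\omega_{X/Y}^\nu)\leq\Big(\frac{n\nu}{2}-\frac{\varepsilon_n}{4\nu}\Big)\cdot d.
$$
\end{enumerate}
\end{corollary}

Some dependence on the fibres is unavoidable in Theorem \ref{in.2}. For all $n\geq 1$ and $g\geq2$, Example \ref{pr.3} gives a family with
$$
P=3g-3,\qquad\rk(\sA)=g\qquad\mbox{and}\qquad\mu_i(\sA)=\Big(\frac n2-\frac{i-1}{2g-1}\Big)\cdot d.
$$
So for $\nu=1$ and fixed $n$ our gap has the right order of magnitude when $i$ is comparable with $P$, and the exponent $2$ in (\ref{eqin.2}) cannot be replaced by a number smaller than $1$. We have not been able to decide whether the exponent $1$ is allowed, nor whether the full sheaf $\sA$ satisfies Theorem \ref{in.1}, a), with a gap depending on $n$ alone. We made no attempt to optimize $\varepsilon_n$.

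Let us describe the method. The covering construction of \cite{VZ1} and \cite{VZ2} attaches to a pluricanonical form $\sigma$ on a fibre $n+1$ cohomology classes on a cyclic covering, the iterated images of a root of $\sigma$ under the Higgs field. If (\ref{eqin.1}) is an equality, the ratios of their norms are prescribed by the hyperbolic metric of $U$, a fact used in \cite{HLZ}. In Section \ref{ho} we show that any deviation from these ratios produces extra curvature. In Section \ref{ra} we average the norms in two ways, over one random element of a fibre of $\sW$, and over products of many. The two averages are normalized to agree in bidegree $(n,0)$. Because the $(0,n)$ part has dimension at most $P$, they differ in bidegree $(0,n)$, provided that $\rk(\sW)$ is large compared with $P$ and that the Gaussian measure is well chosen. So at least one of them deviates. In Section \ref{pr} we choose the measure by minimizing a functional, and we integrate the extra curvature over $Y$. The proof of the Addendum, in Section \ref{bi}, is algebraic and independent of the rest.

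Several of the tools are borrowed. The passage to symmetric powers and multiplication maps follows \cite{VZ2} and \cite{LYZ}. Telescoping curvature inequalities for iterated Kodaira--Spencer maps are familiar from the construction of Finsler metrics, see \cite{TY}. Gaussian sections are used as in \cite{SZ}, and the minimizing frames are analogues of the balanced metrics of \cite{Don}. Claim \ref{pr.2} is a variant of the minimum principle of Kiselman \cite{Kis} and Loeb \cite{Loe}.

\section{Hodge norms on cyclic coverings}\label{ho}
\renewcommand{\thethm}{\arabic{section}.\arabic{thm}}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}

For a local coordinate $y$ on $Y$ we write $\ddb=\partial^2/\partial y\partial\bar y$. Let $\gamma\cdot|dy|^2$ be the complete hyperbolic metric on $U$, normalized by
$$
\ddb\log\gamma=2\gamma .
$$
If $y$ is centered at a point of $S$, then $|y|^2\gamma$ is comparable with $(\log|y|)^{-2}$.

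Since we will take averages, we state the curvature inequalities for Hodge norms in a linear form.

\begin{definition}\label{ho.1}
A \emph{chain} on a coordinate disk in $U$ is a tuple $(e_0,\ldots,e_n)$ of non-negative, locally bounded, measurable functions with the following property. For all $c\in\C$ and $\rho\geq0$ the functions $E_p=|\exp(cy)|^2\cdot e_p$ and $E_{n+1}=0$ satisfy, as distributions,
\begin{equation}\label{eqho.1}
\ddb E_0\geq-E_1,\qquad \ddb E_p\geq2\rho E_p-\rho^2E_{p-1}-E_{p+1}\quad(1\leq p\leq n).
\end{equation}
\end{definition}

Sums and translates of chains are chains, and so are integrals of measurable families of chains with an integrable bound. If the $e_p$ are smooth and positive, then (\ref{eqho.1}) is equivalent to
\begin{equation}\label{eqho.2}
\ddb\log e_p\geq\frac{e_p}{e_{p-1}}-\frac{e_{p+1}}{e_p},
\end{equation}
where the first term on the right is omitted for $p=0$, and the second one for $p=n$. For one implication choose $c$ such that $\partial E_p$ vanishes at a given point, and take for $\rho$ the value of $e_p/e_{p-1}$ there. For the other one use $\ddb E_p\geq E_p\cdot\ddb\log E_p$.

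For a chain with $e_0>0$ and a real number $\beta\geq2$ put $R_p=p(n+1-p)$ and
\begin{gather*}
t_p=\frac{e_p}{R_1\cdots R_p\cdot\gamma^p},\qquad N=\Big(\sum_{p=0}^nt_p^\beta\Big)^{1/\beta},\qquad w_p=\Big(\frac{t_p}{N}\Big)^\beta,\\
\vartheta=\sqrt{n+1}\cdot\big(\max_p\sqrt{w_p}-\min_p\sqrt{w_p}\big).
\end{gather*}
Here $t_0=e_0$ and $\sum w_p=1$. The constants $R_p$ are chosen so that $\vartheta=0$ for the $n$-th symmetric power of the uniformizing variation of Hodge structures.

\begin{lemma}\label{ho.2}
For a continuous chain with $e_0>0$ one has
$$
\ddb\log N\geq\Big(-n+\frac{\vartheta^2}{n\beta}\Big)\cdot\gamma .
$$
\end{lemma}
\begin{proof}
By (\ref{eqho.2}) the tuple with all entries equal to $\exp(|y|^2)$ is a chain. Mollifying, and adding a small multiple of this tuple, we approximate the given chain locally uniformly by smooth positive ones. The functions $N$ and $\vartheta$ converge locally uniformly as well, so we may assume that the $e_p$ are smooth and positive.

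The function $\log N$ is convex in the variables $\log t_p$, with gradient $(w_p)$. By (\ref{eqho.2}), and since $R_0=R_{n+1}=0$ and $R_p-R_{p+1}=2p-n$, we find
\begin{align*}
\gamma^{-1}\ddb\log N&\geq\sum_{p=0}^nw_p\Big(R_p\frac{t_p}{t_{p-1}}-R_{p+1}\frac{t_{p+1}}{t_p}-2p\Big)\\
&=-n+\sum_{p=1}^nR_p(w_p-w_{p-1})\Big(\frac{t_p}{t_{p-1}}-1\Big).
\end{align*}
The last two factors have the same sign. Let $b\geq b'$ be the numbers $\sqrt{w_p}$ and $\sqrt{w_{p-1}}$, ordered by size. Then $|w_p-w_{p-1}|\geq b(b-b')$ and
$$
\Big|\frac{t_p}{t_{p-1}}-1\Big|\geq1-\Big(\frac{b'}b\Big)^{2/\beta}\geq\frac2\beta\Big(1-\frac{b'}b\Big).
$$
As $R_p\geq n$ for $1\leq p\leq n$, the sum is at least
$$
\frac{2n}{\beta}\sum_{p=1}^n(\sqrt{w_p}-\sqrt{w_{p-1}})^2\geq\frac2\beta\Big(\sum_{p=1}^n|\sqrt{w_p}-\sqrt{w_{p-1}}|\Big)^2\geq\frac{2\vartheta^2}{(n+1)\beta}\geq\frac{\vartheta^2}{n\beta}.\qedhere
$$
\end{proof}

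\begin{setup}\label{ho.3}
Let $X_y$ be the fibre over a point of $U$. Applying $p$ times the cup product with the Kodaira--Spencer class of $\partial/\partial y$ to the section $1$ of $\Omega^n_{X_y}\otimes\omega_{X_y}^{-1}$ gives a class
$$
\kappa_p\in H^p(X_y,\Omega_{X_y}^{n-p}\otimes\omega_{X_y}^{-1}).
$$
The last one defines a linear form $\ell(q)=\int_{X_y}q\cdot\kappa_n$ on $H^0(X_y,\omega_{X_y}^2)$.

For $k\geq1$ and $0\neq\sigma\in H^0(X_y,\omega_{X_y}^k)$ let $\pi:\tilde X_y\to X_y$ be a projective desingularization of the covering $\varsigma^k=\sigma$ in the total space of $\omega_{X_y}$. We keep all of its components, so $\pi$ has degree $k$, and $\varsigma$ is a section of $\pi^*\omega_{X_y}$. Define
$$
u_p=\varsigma\cdot\pi^*\kappa_p\in H^{n-p,p}(\tilde X_y)\qquad\mbox{and}\qquad e_p(\sigma)=\frac1k\Big|\int_{\tilde X_y}u_p\wedge\bar u_p\Big|.
$$
These numbers do not depend on the desingularization, and $e_p(\sigma)/\gamma^p$ does not depend on the coordinate $y$. One has $e_p(c\sigma)=|c|^{2/k}e_p(\sigma)$ for $c\in\C^*$.

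In an algebraic family of pairs $(y,\sigma)$ the coverings have a simultaneous desingularization over a Zariski open dense subset of the parameter space, and there the $e_p$ are continuous. By Noetherian induction they are Borel functions on the whole parameter space.

If $\sigma=\phi\cdot\eta^k$ for a local generator $\eta$ of $\omega_{X_y}$, we write $|\sigma|^{2/k}$ for the volume form $|\phi|^{2/k}\,i^{n^2}\eta\wedge\bar\eta$. Finally $\|\sigma\|_\infty$ denotes the supremum norm for a fixed Hermitian metric on $\omega_{X/Y}$.
\end{setup}

\begin{proposition}\label{ho.4}\
\begin{enumerate}
\item[a.] One has
$$
e_0(\sigma)=\int_{X_y}|\sigma|^{2/k}\qquad\mbox{and}\qquad e_n(\sigma)=\sup_q\frac{|\ell(q)|^2}{\int_{X_y}|q|^2\cdot|\sigma|^{-2/k}}.
$$
Here $q$ runs through the non-zero sections of $\omega_{X_y}^2$ for which the integral is finite, and $\sup\emptyset=0$.
\item[b.] Locally on $U$ there is a constant $C$ with $e_p(\sigma)\leq C\|\sigma\|_\infty^{2/k}$. For a coordinate $y$ centered at a point of $S$, and for $|y|$ small, there is one with
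$$
|y|^{2p}\cdot e_p(\sigma)\leq C\cdot\big|\log|y|\big|^C\cdot\|\sigma\|_\infty^{2/k}.
$$
\item[c.] If $\sigma(y)$ is a holomorphic section of $f_*\omega_{X/Y}^k$ over a disk in $U$, non-zero on each fibre, then the functions $e_p(\sigma(y))$ form a chain.
\end{enumerate}
\end{proposition}
\begin{proof}
a) The formula for $e_0$ is clear. The number $k\cdot e_n(\sigma)$ is the maximum of $|\int\alpha\wedge u_n|^2$ over the holomorphic $n$-forms $\alpha$ on $\tilde X_y$ of $L^2$-norm at most one. Choose $\tilde X_y$ equivariantly for the group of $k$-th roots of unity. As $u_n$ transforms like $\varsigma$, it suffices to consider those $\alpha$ for which $\varsigma\cdot\alpha$ is invariant. They are of the form $\pi^*q/\varsigma$ for a rational section $q$ of $\omega_{X_y}^2$. Such a form is holomorphic if and only if its squared norm $k\int|q|^2|\sigma|^{-2/k}$ is finite, and this forces $q$ to be regular. Since $\int\alpha\wedge u_n=k\cdot\ell(q)$, the formula for $e_n$ follows.

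b) Let $v$ be a $C^\infty$ lifting of $\partial/\partial y$ to a vector field of type $(1,0)$, and let $A$ be the restriction of $\bar\partial v$ to $X_y$. Contracting $p$ times with $A$ gives a Dolbeault representative of $\kappa_p$, hence one of $u_p$, say $\alpha_p$. Let $g$ and $\tilde g$ be K\"ahler metrics on $X_y$ and $\tilde X_y$. For the metric $\pi^*g+\epsilon\tilde g$ the map $\pi$ decreases distances. So the pointwise norm of $\alpha_p$ is at most a dimensional constant times $|A|_g^p\cdot|\sigma|_g^{1/k}$. The harmonic representative of $u_p$ has no larger $L^2$-norm than $\alpha_p$, and its squared norm bounds $|\int u_p\wedge\bar u_p|$. For $\epsilon\to0$ we obtain
\begin{equation}\label{eqho.3}
e_p(\sigma)\leq C_n\cdot{\rm Vol}(X_y,g)\cdot\sup_{X_y}\big(|A|_g^{2p}\cdot|\sigma|_g^{2/k}\big).
\end{equation}
Take for $g$ the restriction of a K\"ahler metric of Poincar\'e type on $X\setminus f^{-1}(S)$, see \cite{CG}. The volume in (\ref{eqho.3}) is independent of $y$, and the first estimate follows.

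Near a point of $f^{-1}(S)$ there are coordinates $x_i$ with $y=x_1\cdots x_l$ and $|x_i|<\frac12$, in which $g$ is comparable with
$$
\sum_{i\leq l}\frac{|dx_i|^2}{|x_i|^2(\log|x_i|)^2}+\sum_{i>l}|dx_i|^2 .
$$
Since $|x_i|\geq|y|$ for $i\leq l$, this metric differs from a smooth metric on $T_X(-\log f^{-1}(S))$ by a factor bounded by $C(\log|y|)^2$. By a partition of unity we can choose $v$ such that $y\cdot v$ is a smooth section of this bundle. Then $y\cdot A$ is the restriction of a smooth $(0,1)$-form with values in $T_{X/Y}(-\log f^{-1}(S))$. As $\omega_{X/Y}=\Omega^n_{X/Y}(\log f^{-1}(S))$, the second estimate follows from (\ref{eqho.3}).

c) The question is local. Over a smaller disk, take a projective desingularization of the covering $\varsigma^k=\sigma$ of the total space. Outside of a finite set $T$ it is a smooth projective family with fibres $\tilde X_y$. Pulling back forms and multiplying by $\varsigma$ maps the sequence
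$$
0\to f^*\Omega^1_Y\otimes\Omega^{j-1}_{X/Y}\to\Omega^j_X\to\Omega^j_{X/Y}\to0,
$$
twisted by $\omega_{X/Y}^{-1}$, to the corresponding untwisted sequence of the new family, as in \cite[Section 3]{VZ2}. Let $\theta$ be the Higgs field of the new family, evaluated on $\partial/\partial y$. Comparing edge morphisms gives $u_p=\pm\theta^p(u_0)$. In particular the $u_p$ are primitive, they depend holomorphically on $y$, and $e_p=\|u_p\|^2$ for a constant multiple of the Hodge metric.

By Griffiths' curvature formula \cite[\S 7]{Sch} a holomorphic section $u$ of a Hodge bundle satisfies
$$
\ddb\|u\|^2\geq\|\theta^*u\|^2-\|\theta u\|^2 .
$$
We apply this to $u'_p=\exp(cy)\cdot\theta^p(u_0)$, whose squared norm is $E_p$. For $p\geq1$ one has $\langle\theta^*u'_p,u'_{p-1}\rangle=E_p$. Expanding $\|\theta^*u'_p-\rho u'_{p-1}\|^2\geq0$ therefore gives
$$
\|\theta^*u'_p\|^2\geq2\rho E_p-\rho^2E_{p-1}.
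$$
This proves (\ref{eqho.1}) outside of $T$. By b) all the $E_p$ are bounded near $T$. After subtracting a continuous potential of the right hand side of (\ref{eqho.1}), one is left with a bounded subharmonic function on a punctured disk. Its singularity is removable, so (\ref{eqho.1}) holds across $T$.
\end{proof}

\section{Random sections}\label{ra}

In this section $\sW$ is a subsheaf of $f_*\omega_{X/Y}^k$ of rank $r$, and
$$
a=\frac1k,\qquad\beta=2k^2 .
$$
We will use an integer $m\geq2$, to be fixed in Proposition \ref{ra.3}. Choose a Zariski open dense subset $U_0\subset U$ such that for $y\in U_0$ the fibre $\sW_y$ of the vector bundle $\sW$ injects into $H^0(X_y,\omega_{X_y}^k)$, and such that $h^0(X_y,\omega_{X_y}^2)\leq P$. For $j\in\{1,m\}$, the function $e_p$ of the product of $j$ elements of $\sW_y$ is continuous on a Zariski open dense subset of the total space of $\sW^{\oplus j}$. Shrinking $U_0$, we assume that this subset meets each fibre over $U_0$.

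Let $\bs=(\sigma_1,\ldots,\sigma_r)$ be a frame of $\sW_y$, with $y\in U_0$. For $z\in\C^r$ write
$$
\sigma_z=\sum_iz_i\sigma_i,\qquad B=\sum_i|\sigma_i|^2,\qquad Z_z=\frac{|\sigma_z|^2}{B}.
$$
So $B^a$ is a volume form, and $Z_z$ is a bounded function, defined almost everywhere on $X_y$. Let $\E$ be the expectation for the standard Gaussian measure on $\C^r$, with $\E|z_i|^2=1$. At each point where $B\neq0$ the variable $Z_z$ has the same distribution as $|z_1|^2$. Hence
\begin{equation}\label{eqra.1}
\E(Z_z^\alpha)=\Gamma(1+\alpha)\qquad\mbox{for }\alpha>-1.
\end{equation}
For $j\in\{1,m\}$ and independent Gaussian vectors $z^1,\ldots,z^j$ define
$$
e_p^{(j)}(\bs)=\Gamma\Big(1+\frac aj\Big)^{-j}\cdot\E\big(e_p(\sigma_{z^1}\cdots\sigma_{z^j})\big).
$$
The product $\sigma=\sigma_{z^1}\cdots\sigma_{z^j}$ is a section of $\omega_{X_y}^{jk}$, and
\begin{equation}\label{eqra.2}
|\sigma|^{2/(jk)}=Q\cdot B^a\qquad\mbox{for}\qquad Q=(Z_{z^1}\cdots Z_{z^j})^{a/j}.
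\end{equation}
By (\ref{eqra.1}) and \ref{ho.4}, a), this implies that
\begin{equation}\label{eqra.3}
e_0^{(1)}(\bs)=e_0^{(m)}(\bs)=\int_{X_y}B^a>0 .
\end{equation}
Let $N_j$ and $\vartheta_j$ be the quantities $N$ and $\vartheta$ of Section \ref{ho} for the tuple $(e^{(j)}_p)$, and put
$$
\Phi(\bs)=\frac12\big(\log N_1(\bs)+\log N_m(\bs)\big).
$$
All these functions are invariant under unitary changes of the frame, and $\Phi(c\cdot\bs)=\Phi(\bs)+a\log|c|^2$.

\begin{lemma}\label{ra.1}\
\begin{enumerate}
\item[a.] The $e_p^{(j)}$ are continuous on the frame bundle of $\sW|_{U_0}$. Along a local holomorphic frame $\bs(y)$ they form a chain, and
$$
\ddb\,\Phi(\bs(y))\geq\Big(-n+\frac{(\vartheta_1+\vartheta_m)^2}{4n\beta}\Big)\cdot\gamma .
$$
\item[b.] For a Hermitian matrix $\Xi$ the function $t\mapsto\Phi(\bs\cdot\exp(t\Xi))$ is convex on $\mathbb R$.
\item[c.] The function $e_p^{(j)}(\zeta\sigma_1,\sigma_2,\ldots,\sigma_r)$ is non-decreasing in $|\zeta|$.
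\end{enumerate}
\end{lemma}
\begin{proof}
By \ref{ho.4}, b), the integrand in the definition of $e_p^{(j)}$ is locally bounded by $C\prod_l|z^l|^{2a/j}$. By the choice of $U_0$, it is continuous at any given frame for almost all $(z^l)$. Continuity follows by dominated convergence, and the chain property from \ref{ho.4}, c), and Fubini's theorem. Lemma \ref{ho.2} then gives the inequality in a).

Let $\bs(\zeta)$ be a holomorphic family of frames of one fibre $\sW_{y_0}$. In a trivialization of $\sW$ apply a) to the frame $y\mapsto\bs((y-y_0)/\epsilon)$. With respect to $\zeta=(y-y_0)/\epsilon$ one gets
$$
\partial_\zeta\partial_{\bar\zeta}\,e_p^{(j)}\geq-\epsilon^2e_{p+1}^{(j)}\qquad\mbox{and}\qquad\partial_\zeta\partial_{\bar\zeta}\,\Phi\geq-\epsilon^2n\gamma .
$$
Letting $\epsilon$ tend to zero shows that $e_p^{(j)}(\bs(\zeta))$ and $\Phi(\bs(\zeta))$ are subharmonic. Now $\Phi(\bs\cdot\exp(\zeta\Xi))$ depends only on the real part of $\zeta$, which proves b). The function in c) is subharmonic on $\C^*$, radial, and bounded near $0$. So it is non-decreasing.
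\end{proof}

Next we compare $e_n^{(1)}$ and $e_n^{(m)}$. Consider the Hilbert space of all $q\in H^0(X_y,\omega_{X_y}^2)$ with $\|q\|^2=\int|q|^2B^{-a}<\infty$. Let $q_0$ be the vector with $\ell(q)=\langle q,q_0\rangle$ on this space, and let $H=H(\bs)=\|q_0\|^2$. Since $Q$ in (\ref{eqra.2}) is bounded, all $q$ occurring in \ref{ho.4}, a), belong to this space. In particular $e_n^{(j)}=0$ if $H=0$. If $H>0$ we define a probability measure $\lambda$ on $X_y$ and a number $\Lambda$ by
$$
\lambda=\frac{|q_0|^2\cdot B^{-a}}{H}\qquad\mbox{and}\qquad\Lambda=\max_{|c|=1}\int Z_c\,d\lambda ,
$$
where $c\in\C^r$. Finally put
$$
c_m=\Big(\Gamma\big(1+\frac am\big)\cdot\Gamma\big(1-\frac am\big)\Big)^m .
$$
Since $\Gamma(1+x)\Gamma(1-x)=1+O(x^2)$, these numbers tend to $1$ for $m\to\infty$.

\begin{proposition}\label{ra.2}
If $H>0$, then
$$
\frac H{c_m}\leq e_n^{(m)}\leq H\qquad\mbox{and}\qquad e_n^{(1)}\leq H\cdot\Big(1-\frac{a^2}{1+a+a^2}\cdot(1-P\Lambda)\Big).
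$$
\end{proposition}
\begin{proof}
The functions $\phi=q/q_0$ form a subspace $\sH$ of $L^2(\lambda)$ of dimension at most $P$. It contains $1$, and $\ell(q)=H\int\phi\,d\lambda$. Let $\Pi$ be the orthogonal projection to $\sH$. For $\sigma$ and $Q$ as in (\ref{eqra.2}), Proposition \ref{ho.4}, a), says that
$$
e_n(\sigma)=H\cdot\sup_{0\neq\phi\in\sH}\frac{|\int\phi\,d\lambda|^2}{\int|\phi|^2Q^{-1}d\lambda}.
$$
If $h\in L^2(\lambda)$ satisfies $\Pi h=1$, then $\int\phi\,d\lambda=\int\phi\bar h\,d\lambda$ for $\phi\in\sH$. Taking $\phi=1$ on the one hand, and using the Cauchy--Schwarz inequality on the other, we get
\begin{equation}\label{eqra.4}
H\cdot\Big(\int Q^{-1}d\lambda\Big)^{-1}\leq e_n(\sigma)\leq H\cdot\int Q\,|h|^2d\lambda .
\end{equation}
For $j=m$ and $h=1$, the bounds for $e_n^{(m)}$ follow from (\ref{eqra.1}) and Jensen's inequality.

For $j=1$ we let $h$ depend on $z$. Put
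$$
\chi=Z_z-1,\qquad\xi=\Pi\chi,\qquad b=1+a+a^2,\qquad h=1-\frac ab(\chi-\xi).
$$
Then $\Pi h=1$. We first show that
\begin{equation}\label{eqra.5}
\E\int|\xi|^2d\lambda\leq P\Lambda .
\end{equation}
One has $\chi=\sum_{i,l}g_{il}v_{il}$, where $v_{il}=\sigma_i\bar\sigma_l/B$ and where the random variables $g_{il}=z_i\bar z_l-\delta_{il}$ are orthonormal. So the left hand side of (\ref{eqra.5}) is $\sum\|\Pi v_{il}\|^2$. The kernel
$$
K(x,x')=\sum_{i,l}v_{il}(x)\overline{v_{il}(x')}=\frac{|\sum_i\sigma_i(x)\overline{\sigma_i(x')}|^2}{B(x)B(x')}
$$
is symmetric and non-negative. For fixed $x'$ it equals $Z_c(x)$ for some unit vector $c$, hence $\int K(x,x')\,d\lambda(x)\leq\Lambda$. So for $\phi\in L^2(\lambda)$ of norm one
$$
\sum_{i,l}|\langle v_{il},\phi\rangle|^2\leq\iint K(x,x')\,\frac{|\phi(x)|^2+|\phi(x')|^2}{2}\,d\lambda(x)\,d\lambda(x')\leq\Lambda .
$$
Summing over an orthonormal basis of $\sH$ gives (\ref{eqra.5}).

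Now fix a general point $x\in X_y$. After a unitary change of the coordinates $z_i$, we have $Z_z(x)=|z_1|^2$ and $\chi(x)=g_{11}$, and $\xi(x)$ is still a linear combination of the $g_{il}$. Consider the expectation
$$
\E'(\ \cdot\ )=\Gamma(1+a)^{-1}\cdot\E(|z_1|^{2a}\ \cdot\ ).
$$
For $\E'$ the $z_i$ remain independent and rotation invariant. Only the distribution of $|z_1|^2$ changes; it now has mean and variance $1+a$. Therefore:
\begin{enumerate}
\item[i.] $\E'(g_{11})=a$ and $\E'(g_{11}^2)=b$.
\item[ii.] The $g_{il}$ are still pairwise orthogonal, with squared norms $b$, $1+a$ or $1$. So $\E'|\xi(x)|^2\leq b\cdot\E|\xi(x)|^2$.
\item[iii.] $\E'(g_{il})=0$ for $(i,l)\neq(1,1)$.
\end{enumerate}
It follows that $1-\frac abg_{11}$ is orthogonal to all the $g_{il}$, including $g_{11}$, and that its squared norm is $1-\frac{a^2}b$. Hence
$$
\E'|h(x)|^2=1-\frac{a^2}b+\frac{a^2}{b^2}\cdot\E'|\xi(x)|^2\leq1-\frac{a^2}b+\frac{a^2}b\cdot\E|\xi(x)|^2 .
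$$
By (\ref{eqra.4}) the integral of the left hand side against $\lambda$ bounds $e_n^{(1)}/H$, and (\ref{eqra.5}) finishes the proof.
\end{proof}

So the two chains differ if $\Lambda$ is small. If $\Lambda$ is large, the frame can be improved.

\begin{proposition}\label{ra.3}
Assume that $r\geq6(n+1)P$. Then there exist $m\geq2$ and $\eta>0$, depending only on $n$, $k$, $r$ and $P$, such that each frame $\bs$ over $U_0$ satisfies one of the following conditions:
\begin{enumerate}
\item[($*$)] $\vartheta_1(\bs)+\vartheta_m(\bs)\geq\frac18$.
\item[($**$)] $\Phi(\bs\cdot G)-\frac ar\log|\det G|^2\leq\Phi(\bs)-\eta$ for some $G\in\Gl(r,\C)$.
\end{enumerate}
\end{proposition}
\begin{proof}
For $(\tau,c)$ near $(0,1)$ consider
$$
J(\tau,c)=\frac1{2\beta}\log\Big(1-\frac{3}{4(n+1)}\Big(1-c^\beta\big(1-\frac{a\tau}{2P}\big)^\beta\Big)\Big)-\frac ar\log(1-\tau).
$$
One has $J(0,1)=0$ and
$$
\frac{\partial J}{\partial\tau}(0,1)=a\cdot\Big(\frac1r-\frac3{16(n+1)P}\Big)<0 .
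$$
Fix a small $\tau>0$ with $J(\tau,1)<0$. Then choose $m$ so large that
$$
\eta=-J(\tau,c_m)>0,\qquad c_m\big(1-\frac{a\tau}{2P}\big)<1\qquad\mbox{and}\qquad\log c_m<\frac{a^2}{42}.
$$

Assume that ($*$) fails. For each of the two tuples, the squares of the numbers $x_p=\sqrt{(n+1)w_p}$ have mean $1$, and the $x_p$ differ from each other by at most $\vartheta_j<\frac18$. So $x_p\geq\frac78$. It follows that $H>0$, that
\begin{equation}\label{eqra.6}
w_n\geq\frac3{4(n+1)},
\end{equation}
and that $|\log(t_n/t_0)|=\frac2\beta|\log(x_n/x_0)|\leq\frac87a^2\vartheta_j$. By (\ref{eqra.3}) both tuples have the same $t_0$, hence
$$
\log\big(e_n^{(m)}/e_n^{(1)}\big)\leq\frac{a^2}7 .
$$
If $\Lambda\leq\frac1{2P}$, then Proposition \ref{ra.2} and $1+a+a^2\leq3$ bound the same logarithm from below by $\frac{a^2}6-\log c_m>\frac{a^2}7$. So $\Lambda>\frac1{2P}$.

After a unitary change of the frame we may assume that $\int|\sigma_1|^2B^{-1}d\lambda=\Lambda$. Let
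$$
\bs'=(\sqrt{1-\tau}\cdot\sigma_1,\sigma_2,\ldots,\sigma_r)\qquad\mbox{and}\qquad B'=B-\tau|\sigma_1|^2 .
$$
The norms defined by $B$ and by $B'$ are finite on the same sections $q$. Applying the Cauchy--Schwarz inequality to $\ell(q)=\int q\bar q_0B^{-a}$, and using $(1-x)^a\leq1-ax$, we get
$$
H(\bs')\leq H(\bs)\cdot\int\Big(\frac{B'}B\Big)^ad\lambda\leq H(\bs)\cdot(1-a\tau\Lambda).
$$
So Proposition \ref{ra.2} gives
$$
e_n^{(m)}(\bs')\leq c_m\cdot\big(1-\frac{a\tau}{2P}\big)\cdot e_n^{(m)}(\bs).
$$
By \ref{ra.1}, c), none of the other $e_p^{(j)}$ increases when $\bs$ is replaced by $\bs'$. Together with (\ref{eqra.6}) this shows that
$$
\Phi(\bs')-\frac ar\log(1-\tau)-\Phi(\bs)\leq J(\tau,c_m)=-\eta,
$$
which is ($**$).
\end{proof}

\section{The proof of Theorem \ref{in.2}}\label{pr}

We first treat subsheaves of large rank.

\begin{proposition}\label{pr.1}
If $\sW\subset f_*\omega_{X/Y}^k$ has rank $r\geq6(n+1)P$, then
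$$
\mu(\sW)\leq\Big(\frac{nk}2-\frac1{1024\cdot nk}\Big)\cdot d .
$$
\end{proposition}
\begin{proof}
We keep the notations of Section \ref{ra}, with $m$ and $\eta$ as in Proposition \ref{ra.3}. For a local holomorphic frame $\bs_0$ of $\sW$, for $y\in U_0$ and for $G\in\Gl(r,\C)$ put
$$
\Psi(y,G)=\Phi(\bs_0(y)\cdot G)-\frac ar\log|\det G|^2\qquad\mbox{and}\qquad\psi(y)=\inf_G\Psi(y,G).
$$
The function $\Psi$ is continuous. It depends on $G$ only through $GG^*$, and it does not change if $G$ is multiplied by a scalar. By (\ref{eqra.3}) one has, locally uniformly on $U_0$,
$$
\Phi(\bs_0(y)\cdot G)\geq\log\int_{X_y}B^a\geq a\log\|G\|^2-C .
$$
In fact, the integral is continuous and positive on the compact set of all matrices of norm one, invertible or not. So the sublevel sets of $\Psi$ in $\{|\det G|=1\}$ are compact, locally uniformly in $y$. Hence $\psi$ is finite and continuous. Put
$$
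\alpha=\frac n2-\frac1{1024\cdot nk^2}.
$$

\begin{claim}\label{pr.2}
The function $\psi+\alpha\log\gamma$ is subharmonic.
\end{claim}
\begin{proof}
Let $\Delta$ be a closed disk with center $y_0\in U_0$, so small that the oscillation of $\psi+\frac n2\log\gamma$ on $\Delta$ is less than $\frac\eta2$. Let $0<\epsilon<\frac\eta2$. The set
$$
\{(y,G)\in\partial\Delta\times\Gl(r,\C);\ \Psi(y,G)<\psi(y)+\epsilon\}
$$
is open. Its fibres over $\partial\Delta$ are non-empty, and they are connected by \ref{ra.1}, b), and the polar decomposition. So it has a continuous section $G(y)$: take constant sections over small arcs, and near each common end point join them by a path in the fibre over that point.

Approximate $G(y)G(y)^*$ uniformly by a positive definite matrix of trigonometric polynomials. By the matrix Fej\'er--Riesz theorem \cite{Ros} the latter equals $G_1G_1^*$ on $\partial\Delta$, for a matrix $G_1$ of polynomials which is invertible at each point of $\Delta$. We may therefore assume that $G$ itself is holomorphic and invertible on $\Delta$.

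Then $\log|\det G|^2$ is harmonic, and by \ref{ra.1}, a), the function
$$
\Psi(y,G(y))+\frac n2\log\gamma(y)
$$
is subharmonic. The maximum principle gives $\Psi(y,G(y))<\psi(y)+\eta$ on all of $\Delta$. So none of the frames $\bs_0(y)\cdot G(y)$ satisfies ($**$), and all of them satisfy ($*$). Applying \ref{ra.1}, a), once more, we obtain
$$
\ddb\,\Psi(y,G(y))\geq\Big(-n+\frac1{512\cdot nk^2}\Big)\cdot\gamma=-\alpha\cdot\ddb\log\gamma .
$$
Since $\psi(y_0)\leq\Psi(y_0,G(y_0))$, the value of $\psi+\alpha\log\gamma$ at $y_0$ exceeds its mean over $\partial\Delta$ by at most $\epsilon$. As $\epsilon$ can be taken arbitrarily small, the Claim follows.
\end{proof}

Let $y$ be a coordinate centered at a point of $Y\setminus U_0$, and let $\bs_0$ be a frame of $\sW$ near this point. By \ref{ho.4}, b),
$$
\psi(y)\leq\Phi(\bs_0(y))\leq C\cdot\log\big|\log|y|\big|
$$
for $|y|$ small. Write $\gamma_0=|y|^2\gamma$ if the point lies in $S$, and $\gamma_0=\gamma$ otherwise. Then $\psi+\alpha\log\gamma_0$ is subharmonic on the punctured disk and bounded above by $o(|\log|y||)$. So it extends to a subharmonic function on the disk.

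Replacing $\bs_0$ by $\bs_0\cdot G_0$ adds $\frac ar\log|\det G_0|^2$ to $\psi$. Hence the subharmonic functions just constructed are the local weights of a singular metric with semi-positive curvature on the real class
$$
\alpha\cdot c_1(\Omega^1_Y(\log S))-\frac ar\cdot c_1(\sW).
$$
Its degree $\alpha\cdot d-\mu(\sW)/k$ is therefore non-negative, as claimed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{in.2} and of Theorem \ref{in.1}, a)]
For $i=1$ the inequality (\ref{eqin.2}) follows from (\ref{eqin.1}). For $i\geq2$ let $\sW'$ be the step of the Harder--Narasimhan filtration of $\sW$ whose smallest slope is $\mu_i(\sW)$. Its rank is at least $i$. Consider the image $\sW_j$ of the multiplication map
$$
S^j(\sW')\longrightarrow f_*\omega_{X/Y}^{j\nu}\qquad\mbox{for}\qquad j=\Big\lceil\frac{6(n+1)P}{i-1}\Big\rceil .
$$
As a quotient of $S^j(\sW')$ it has slope at least $j\cdot\mu_i(\sW)$. Near a point of a general fibre, $\sW'$ has $i$ elements whose power series have distinct initial monomials, for a fixed monomial order. Their products of length $j$ have at least $j(i-1)+1$ distinct initial monomials. So $\rk(\sW_j)\geq6(n+1)P$, and Proposition \ref{pr.1}, for $k=j\nu$, gives
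$$
\mu_i(\sW)\leq\Big(\frac{n\nu}2-\frac1{1024\cdot n\nu j^2}\Big)\cdot d .
$$
Now $j\leq13n\cdot\max\{1,\frac P{i-1}\}$ and $3\cdot1024\cdot13^2<10^6$, which proves (\ref{eqin.2}). Taking the average over $i$ we obtain (\ref{eqin.3}), since
$$
\min\Big\{1,\frac{i-1}P\Big\}\geq\frac{i-1}{r-1}\cdot\min\Big\{1,\frac{r-1}P\Big\}\quad\mbox{and}\quad\frac1r\sum_{i=1}^r\Big(\frac{i-1}{r-1}\Big)^2\geq\frac13 .
$$
Theorem \ref{in.1}, a), is the case $\nu=1$ and $\sW=\sA$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{in.4}]
In i) let $K$ be the canonical class of the minimal model of $F$. The Bogomolov--Miyaoka--Yau inequality $K^2\leq9\chi(\sO_F)$ gives
$$
P=\chi(\sO_F)+K^2\leq10\cdot(p_g(F)+1)\leq30\cdot(p_g(F)-1).
$$
Apply (\ref{eqin.3}) to $f_*\omega_{X/Y}$, and note that $\varepsilon_2/900>10^{-10}$.

In ii) the rank $r$ of $f_*\omega_{X/Y}^\nu$ is at least $P$. This is trivial for $P=1$, and otherwise one multiplies by a power of a bicanonical form. So $r-1\geq\frac P2$, and (\ref{eqin.3}) applies again.
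\end{proof}

\begin{example}\label{pr.3}
Take the Teichm\"uller curve of a square-tiled surface of genus $g\geq2$ in the hyperelliptic component of the stratum of differentials with a single zero. Over a finite \'etale covering $U$ it carries a family of curves which extends to a semi-stable family $h:C\to Y$. By Yu and Zuo \cite[Proposition 5.5 and Theorem 5.6]{YZ},
$$
\mu_i(h_*\omega_{C/Y})=\Big(\frac12-\frac{i-1}{2g-1}\Big)\cdot d\qquad\mbox{for }1\leq i\leq g.
$$
We can choose $U$ to be \'etale over a modular curve, in such a way that there is a semi-stable family $E\to Y$ of elliptic curves, smooth over $U$, whose Hodge bundle has degree $\frac d2$. The fibre product of $C$ and of $n-1$ copies of $E$ has a small semi-stable desingularization $f:X\to Y$, obtained by blowing up components of the singular fibres. Here $P=3g-3$, and $f_*\omega_{X/Y}=\sA$ is the tensor product of the Hodge bundles of the factors. So its slopes are the ones stated in the introduction.
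\end{example}

\section{Birational subsystems}\label{bi}

The proof of the Addendum combines Castelnuovo's lemma on points in general position with a bound for a discriminant in terms of a height, of the kind found in \cite{Sil}.

\begin{proof}[Proof of Addendum \ref{in.3} and of Theorem \ref{in.1}, b)]
Write $\mu=\mu_r(\sW)$ and $M=\frac{n\nu}2\cdot d$. Since $F$ is not rational, one has $r\geq n+2$. The image of $F$ spans $\BP^{r-1}$, so $D\geq r-n$ and
$$
j=\Big\lceil\frac{D-1}{r-n-1}\Big\rceil\leq\frac{2D}{r-n-1}.
$$

\begin{claim}\label{bi.1}
For each $\epsilon>0$ there exist a finite covering $\varphi:Y'\to Y$, say of degree $e$, an invertible sheaf $\sN$ on $Y'$ with $\deg(\sN)\geq e(\mu-2\epsilon)$, and an injection $\sN^{\oplus r}\to\varphi^*\sW$.
\end{claim}
\begin{proof}
We may assume that $\epsilon$ is rational. All slopes of $S^l(\sW^\vee)$ are at most $-l\mu$. So on the bundle of lines in $\sW$, the sum of $c_1(\sO(1))$ and of $\mu-\epsilon$ times a fibre is not pseudo-effective. By \cite{BDPP} such a class has negative degree on the members of some covering family of irreducible curves. These curves dominate $Y$, since $\sO(1)$ is ample on the fibres.

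Choose $r$ of them through general points of one fibre, and let $Y'$ be a Galois covering of $Y$ dominating all of them. Among the pullbacks of $\sO(-1)$ and their conjugates one finds $r$ generically independent invertible subsheaves $\sN_i\subset\varphi^*\sW$, with $\deg(\sN_i)>e(\mu-\epsilon)$. Enlarging $Y'$ we may assume that $e\epsilon\geq1$, and choose $\sN$ with
$$
e(\mu-2\epsilon)\leq\deg(\sN)\leq e(\mu-\epsilon).
$$
Some power of $\sN_i\otimes\sN^{-1}$ has a non-zero section. Extracting roots of these sections gives the required maps $\sN\to\sN_i$ over a further covering.
\end{proof}

Let $X'$ be a desingularization of $X\times_YY'$ on which the $r$ sections given by the Claim define a morphism to $\BP^{r-1}$. Write $L$ for the pullback of a hyperplane, $F'$ for a fibre of $X'\to Y'$, and $K$ for the pullback of $K_{X/Y}$. Then $L^n\cdot F'=D$, and $\nu K-L-\deg(\sN)\cdot F'$ is numerically equivalent to an effective divisor. Since $f$ is semi-stable, $X\times_YY'$ has rational Gorenstein singularities, so $K_{X'/Y'}-K$ is effective as well. As $L$ is nef,
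\begin{equation}\label{eqbi.1}
D\cdot\deg(\sN)\leq\nu\cdot K_{X'/Y'}\cdot L^n .
\end{equation}

By Siu's criterion \cite[Theorem 2.2.15]{Laz}, the divisor $L-tF'$ is big for each rational $t\geq0$ with $L^{n+1}>(n+1)\cdot t\cdot D$. For such $t$ the divisor $\nu K_{X/Y}-\frac1e(\deg(\sN)+t)\cdot F$ is big on $X$, and (\ref{eqin.1}), applied to a large multiple, gives $\deg(\sN)+t\leq eM$. Since $\deg(\sN)\leq e\mu\leq eM$ in any case, we find
\begin{equation}\label{eqbi.2}
L^{n+1}\leq(n+1)\cdot D\cdot(eM-\deg(\sN)).
\end{equation}

Let $C\subset X'$ be the preimage of a general linear subspace $\BP^{r-n-1}$ of $\BP^{r-1}$. It is a smooth curve, possibly disconnected. The morphism $X'\to\BP^{r-1}\times Y'$ is birational onto its image, so its positive dimensional fibres lie over a set of dimension at most $n-1$. Hence $C$ avoids them, and $h:C\to Y'$ is finite of degree $D$. A general fibre of $h$ consists of $D$ points in linearly general position in $\BP^{r-n-1}$. Because $D\leq j(r-n-1)+1$, they impose independent conditions on forms of degree $j$ (see \cite[Chapter III]{ACGH} for both facts). So $h_*\sO_C(jL)$ is generically generated by global sections. By the Riemann--Roch theorem and the adjunction formula,
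$$
0\leq\deg(h_*\sO_C(jL))=j\cdot L^{n+1}-\frac12(K_{X'/Y'}+nL)\cdot L^n .
$$
In particular $K_{X'/Y'}\cdot L^n\leq(2j-1)\cdot L^{n+1}$. Combining this with (\ref{eqbi.1}) and (\ref{eqbi.2}), dividing by $eD$, and letting $\epsilon$ tend to zero, we get
$$
\mu\leq\nu(2j-1)(n+1)\cdot(M-\mu).
$$
Hence $M\leq2j\nu(n+1)\cdot(M-\mu)$, and
$$
M-\mu\geq\frac{n\cdot d}{4j(n+1)}\geq\frac d{8j}\geq\frac{r-n-1}{16\cdot D}\cdot d .
$$
This is the Addendum. Theorem \ref{in.1}, b), follows, since by (\ref{eqin.1}) the other $r-1$ slopes of $\sA$ are at most $\frac n2\cdot d$.
\end{proof}

\end{document}
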